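\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inte}{\int_{\mathbb{R}^d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{From Power-Law to Logarithmic Fermionic Ground States:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two fermions in $\R^d$, $d\ge1$, with an attractive nonlinearity of power $2p-1$. Chen, Guo, Luo and Yan showed that, as $p\searrow1$, the renormalized ground-state energy tends to that of a logarithmic system, and that rescaled and translated ground states converge along subsequences in $H^1\cap L^\infty$. We give a short proof of their theorem, based on a uniform $L^1$ bound for the ground states and an exact computation with two Hermite functions. The proof also gives the rate $O(p-1)$ for the energy.
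\end{abstract}

\section{Introduction}

By the Pauli principle, a Slater determinant of $N$ fermions is described by $N$ orthonormal orbitals. We collect them in a vector $U=(u_1,\dots,u_N)$ and write
\[
\cP_N:=\big\{U\in H^1(\R^d,\C^N):\ \langle u_i,u_j\rangle_{L^2}=\delta_{ij}\big\},\qquad T(U):=\inte|\nabla U|^2dx .
\]
The density matrix $\gamma=\sum_i|u_i\rangle\langle u_i|$ then has kinetic energy $\mathrm{Tr}(-\Delta\gamma)=T(U)$ and density $\rho_\gamma=|U|^2$. Gontier, Lewin and Nazar \cite[Theorem 4]{GLN} proved that for $1<p<\min(2,1+2/d)$ the problem
\begin{equation}\label{Ep}
E_2(p):=\inf\Big\{T(V)-\frac1p\inte|V|^{2p}dx:\ V\in\cP_2\Big\}
\end{equation}
has a minimizer $V=(v_1,v_2)$ which is a weak solution of
\begin{equation}\label{eqv}
-\Delta v_i-|V|^{2p-2}v_i=\mu_iv_i\ \ \text{in }\R^d,\qquad \mu_i\in\R,\quad i=1,2.
\end{equation}

As $p\searrow1$, a rescaling of \eqref{Ep} leads formally to the logarithmic energy of Bialynicki-Birula and Mycielski \cite{BM},
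\begin{equation}\label{estar}
\cE(U):=T(U)-\inte|U|^2\log|U|^2dx,\qquad e_N^*:=\inf_{U\in\cP_N}\cE(U).
\end{equation}
By the Sobolev embedding, $\cE$ is well defined on $H^1$ with values in $\R\cup\{+\infty\}$. The sharp logarithmic Sobolev inequality (see \cite{Weissler} and \cite[Theorem 8.14]{LL}) is the statement that
\begin{equation}\label{e1}
e_1^*=d+\frac d2\log\pi .
\end{equation}

For a single equation, the passage from the power law to the logarithm was justified by Wang and Zhang \cite{WZ}; see \cite{ZZ} for normalized solutions and \cite{CCFP} for rates. For two orthonormal orbitals it was established by Chen, Guo, Luo and Yan \cite{CGLY}. The purpose of this paper is to simplify their proof.

\subsection{Main result}

The following is \cite[Theorem 1.1]{CGLY}, written in terms of orbitals.

\begin{thm}\label{thm1}
Let $d\geq1$, and let $E_2(p)$ and $e_2^*$ be as in \eqref{Ep} and \eqref{estar}.
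\begin{enumerate}
\item[(1).] We have
\begin{equation}\label{limE}
\lim_{p\searrow1}(p-1)^{\frac{-2}{2-d(p-1)}}\Big[E_2(p)+\frac2p(p-1)^{\frac{d(p-1)}{2-d(p-1)}}\Big]=e_2^*>0 .
\end{equation}
\item[(2).] Suppose that $p_n\searrow1$ and that $V_n$ is a minimizer of $E_2(p_n)$ solving \eqref{eqv}. After passing to a subsequence and translating each $V_n$, the functions
\begin{equation}\label{Un}
U_n(x):=(p_n-1)^{\frac{-d}{4-2d(p_n-1)}}\,V_n\big((p_n-1)^{\frac{-1}{2-d(p_n-1)}}x\big)
\end{equation}
converge strongly in $H^1(\R^d,\C^2)\cap L^\infty(\R^d,\C^2)$ to a minimizer $U\in\cP_2$ of $e_2^*$.
\end{enumerate}
\end{thm}

The proof in \cite{CGLY} obtains the binding inequality $e_2^*<2e_1^*$ by expanding the interaction of two distant Gaussians. It uses Lieb--Thirring constants for the positivity of $e_2^*$, and the scalar asymptotics of \cite{WZ} to bound the multipliers. Compactness comes from the geometric localization of two-particle wave functions \cite{Lewin}, and uniform convergence from local elliptic estimates and the decay of the limit. We need none of these arguments. Our proof has three steps.

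First, we prove $e_2^*<2e_1^*$ with one explicit pair of Hermite functions, by comparing its density with a Gaussian. No asymptotic expansion is involved.

Second, we show that the rescaled ground states are uniformly bounded in $L^1\cap L^\infty$. Both bounds come from one convolution inequality, iterated in opposite directions. The $L^1$ bound is the main simplification. It excludes vanishing, and it shows that the power-law and logarithmic energies of a ground state differ by $O(p-1)$. Thus \eqref{limE} follows without any compactness argument.

Third, the same bounds let us split the logarithmic energy along a weakly convergent sequence by dominated convergence. An inequality for the two eigenvalues of the Gram matrix then shows that no mass is lost.

Several ingredients are borrowed. The rescaling, the upper bound on $e_2(p)$ in Lemma \ref{lem1}, and the plan of deducing compactness from $e_2^*<2e_1^*$ are taken from \cite{CGLY}, where Kato's inequality is also used for the $L^\infty$ bound. Inequalities like \eqref{gp} appear in \cite[Lemma 2.1]{WZ}. Iterating $L^q$ bounds for eigenfunctions is classical (see \cite{Simon}), as is the use of the harmonic oscillator as a test case for Lieb--Thirring inequalities (see \cite{HR}). The splitting is of Br\'ezis--Lieb type \cite{BL}. Lemma \ref{lem3} is a rank-two form of the concavity in the occupation numbers used in \cite{Lieb}, \cite[Lemma 12]{GLN} and \cite[Section 4.1]{CGLY}. The further results of \cite{CGLY}, namely Theorems 1.2 and 1.3 there, are not treated here.

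Section \ref{sec2} contains the first two steps. Section \ref{sec3} contains the Gram matrix inequality, and the proof of Theorem \ref{thm1} is completed in Subsection \ref{sec31}.

\section{Energy Inequalities and Uniform Estimates as $p\searrow1$}\label{sec2}

In this section we rescale the problem and estimate its energy and its minimizers. We assume $1<p<1+1/d$, and $C$ denotes positive constants depending only on $d$. Set
\[
\alpha_p:=(p-1)^{\frac1{2-d(p-1)}},\qquad g_p(t):=\frac{t^{p-1}-1}{p-1},
\]
and
\[
\cE_p(U):=T(U)-\frac1p\inte g_p(|U|^2)|U|^2dx .
\]
Let $V\in\cP_2$ and $U(x)=\alpha_p^{-d/2}V(x/\alpha_p)$, which is the scaling \eqref{Un}. Since $\alpha_p^{d(p-1)}=\alpha_p^2/(p-1)$, we have
\[
T(V)-\frac1p\inte|V|^{2p}dx=\alpha_p^2\Big[\cE_p(U)-\frac2{p(p-1)}\Big].
\]
Hence the quantity under the limit in \eqref{limE} equals
\[
e_2(p):=\inf_{U\in\cP_2}\cE_p(U).
\]
Moreover, if $V$ is a minimizer of $E_2(p)$ solving \eqref{eqv}, then $U$ is a minimizer of $e_2(p)$ solving
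\begin{equation}\label{equ}
-\Delta u_i=\big(g_p(|U|^2)+\lambda_i\big)u_i\ \ \text{in }\R^d,\qquad \lambda_i:=\frac{\mu_i}{\alpha_p^2}+\frac1{p-1}.
\end{equation}

The function $s\mapsto t^s$ is convex, so its difference quotients at $s=0$ increase. This gives
\begin{equation}\label{gp}
\log t\le g_p(t)\le\frac{t^\eps-1}{\eps}\qquad\text{for }t>0,\quad p-1\le\eps .
\end{equation}
We also record the identity
\begin{equation}\label{hom}
\cE(\sqrt a\,U)=a\,\cE(U)-(a\log a)\|U\|_2^2,\qquad a>0 .
\end{equation}

\begin{lem}\label{lem1}
We have $0<e_2^*<2e_1^*$ and $\limsup_{p\searrow1}e_2(p)\le e_2^*$.
\end{lem}

\noindent\textbf{Proof.}
Let $U\in\cP_2$. Since $|\nabla|U||\le|\nabla U|$ and $|U|/\sqrt2\in\cP_1$, it follows from \eqref{hom} that
\[
\cE(U)\ge\cE(|U|)\ge2e_1^*-2\log2 .
\]
By \eqref{e1}, this proves $e_2^*>0$.

For the binding inequality, write $x=(x_1,x')\in\R\times\R^{d-1}$, with $x'$ absent if $d=1$, and take
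\[
\Psi:=(\psi,\ x_1\psi),\qquad \psi(x):=2^{-1/4}\pi^{-d/4}\,e^{-x_1^2/4-|x'|^2/2}.
\]
Under the probability density $\psi^2$ the coordinates are independent centered Gaussians. The first has moments $\int x_1^2\psi^2=1$ and $\int x_1^4\psi^2=3$, and the others have variance $1/2$. Therefore $\Psi\in\cP_2$, and with $\rho:=|\Psi|^2=(1+x_1^2)\psi^2$ we find
\[
T(\Psi)=\frac14+\frac34+(d-1)=d,\qquad \inte x_1^2\rho\,dx=4,\qquad \inte|x'|^2\rho\,dx=d-1 .
\]
The Gaussian $\sigma(x):=\pi^{-d/2}e^{-x_1^2/4-|x'|^2}$ has integral $2$, as does $\rho$, and $\sigma\not\equiv\rho$. We integrate the inequality $\rho\log(\rho/\sigma)\ge\rho-\sigma$, which is strict wherever $\rho\ne\sigma$, and obtain
\[
-\inte\rho\log\rho\,dx<-\inte\rho\log\sigma\,dx=d\log\pi+1+(d-1).
\]
Thus $e_2^*\le\cE(\Psi)<2d+d\log\pi=2e_1^*$.

Finally, the first inequality in \eqref{gp} gives
\begin{equation}\label{upper}
p\,e_2(p)\le p\,\cE_p(U)\le\cE(U)+(p-1)T(U),\qquad U\in\cP_2 .
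\end{equation}
It remains to let $p\searrow1$ and take the infimum over $U$. \qed

\medskip

The next lemma uses two standard tools. The first is Kato's inequality \cite[Theorem X.27]{RS}: if $u,\Delta u\in L^1_{\rm loc}$ and $-\Delta u=qu$ with $q$ real-valued, then $-\Delta|u|\le q|u|$ in the sense of distributions. The second is the kernel of $(1-\Delta)^{-1}$,
\[
G(x)=\int_0^\infty e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/(4t)}dt>0 .
\]
Minkowski's integral inequality shows that
\begin{equation}\label{G}
\nabla G\in L^1(\R^d),\qquad G\in L^s(\R^d)\ \text{ for }1\le s<\infty\text{ with }1-\frac1s<\frac2d .
\end{equation}

\begin{lem}\label{lem2}
There is $p_0>1$, depending only on $d$, such that for $1<p\le p_0$ every minimizer $U$ of $e_2(p)$ solving \eqref{equ} satisfies
\begin{equation}\label{bounds}
\|U\|_1+\|U\|_\infty+\|\nabla U\|_\infty+\|U\|_{H^2}\le C
\end{equation}
and
\begin{equation}\label{close}
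|\cE(U)-e_2(p)|\le C(p-1).
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Write $\rho:=|U|^2$ and $T:=T(U)$. We proceed in four steps.

\emph{Step 1. The multipliers.} Taking $\Psi$ in \eqref{upper} gives $e_2(p)\le C$. By \eqref{gp} we have $g_p(\rho)\le d\rho^{1/d}$, and the Gagliardo--Nirenberg inequality gives $\int\rho^{1+1/d}\le CT^{1/2}$. Hence $T-CT^{1/2}\le e_2(p)\le C$, so that $T\le C$. Testing \eqref{equ} with $u_i$, we get
\[
\lambda_i=\inte|\nabla u_i|^2dx-\inte g_p(\rho)|u_i|^2dx\ge-d\inte\rho^{1+1/d}dx\ge-C,
\]
and summing the two identities,
\[
\lambda_1+\lambda_2=p\,e_2(p)-(p-1)T\le C .
\]
Thus $|\lambda_1|,|\lambda_2|\le\Lambda$ for some $\Lambda\ge1$ depending only on $d$.

\emph{Step 2. The $L^1$ and $L^\infty$ bounds.} Fix an integer $k\ge d+\Lambda$, and set $\eps:=1/(2k)$ and $p_0:=1+\eps$. Since $1/\eps\ge\Lambda+1$, inequality \eqref{gp} gives, for $p\le p_0$,
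\[
g_p(\rho)+\lambda_i+1\le W:=\eps^{-1}\rho^{\eps},\qquad\text{where }\ \|W\|_{1/\eps}=2^\eps/\eps .
\]
By Kato's inequality, $w:=|u_1|+|u_2|$ satisfies $(1-\Delta)w\le Ww$. As $w\in L^2$ and $Ww\in L^{2/(1+2\eps)}$, this inequality may be tested with nonnegative Schwartz functions. Testing it with $G*\phi$, where $0\le\phi\in C_c^\infty(\R^d)$, we obtain
\begin{equation}\label{conv}
0\le w\le G*(Ww)\quad\text{a.e. in }\R^d .
\end{equation}
The inequalities of Young and H\"older now give
\[
\|w\|_r\le\|G\|_s\|W\|_{1/\eps}\|w\|_q,\qquad \frac1r=\frac1q+\eps-\Big(1-\frac1s\Big),
\]
provided that $1/q+\eps\le1$ and $1/r\geq0$. By \eqref{G} we may choose either $s=1$ or $s=1/(1-2\eps)$. These two choices yield
\[
\|w\|_r\le C\|w\|_q\qquad\text{with }\ \frac1r=\frac1q+\eps\ \ \text{ and }\ \ \frac1r=\frac1q-\eps,\ \text{ respectively}.
\]
We start from $\|w\|_2\le2$ and recall that $k\eps=1/2$. Applying the first estimate $k$ times gives $\|w\|_1\le C$, and applying the second $k$ times gives $\|w\|_\infty\le C$. Since $|U|\le w$, the same bounds hold for $U$.

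\emph{Step 3. The energy.} Taylor's formula for the exponential gives
\[
0\le g_p(t)-\log t\le\frac{p-1}2\max(1,t^{p-1})\log^2t,\qquad t>0.
\]
Since $\rho\le C$, it follows that
\[
\Big|\frac1pg_p(\rho)-\log\rho\Big|\,\rho\le C(p-1)\big(\log^2\rho+|\log\rho|\big)\rho\le C(p-1)|U| .
\]
Integrating and using $\|U\|_1\le C$, we obtain \eqref{close}.

\emph{Step 4. The derivatives.} We have $(1-\Delta)u_i=f_i:=(g_p(\rho)+\lambda_i+1)u_i$. By \eqref{gp} and Steps 1 and 2,
\[
|f_i|\le\big(|\log\rho|+C\big)|U|\le C|U|^{1/2},
\]
so that $\|f_i\|_2+\|f_i\|_\infty\le C$. Therefore $u_i=G*f_i$ satisfies $\|u_i\|_{H^2}\le C\|f_i\|_2\le C$ and $\|\nabla u_i\|_\infty\le\|\nabla G\|_1\|f_i\|_\infty\le C$. This completes the proof of \eqref{bounds}. \qed

\section{Convergence of the Ground States}\label{sec3}

We first bound $\cE$ from below on pairs which need not be orthonormal, and then prove Theorem \ref{thm1}. Let
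\[
\cX:=(H^1\cap L^1\cap L^\infty)(\R^d,\C^2).
\]
The energy $\cE$ is finite on $\cX$. For $U\in\cX$ we denote by $M(U):=(\langle u_i,u_j\rangle_{L^2})_{i,j=1,2}$ its Gram matrix. Define
\[
\Phi(a,b):=(a-b)e_1^*+b\,e_2^*-(a+b)\log a,\qquad 0\le b\le a,
\]
with $\Phi(0,0):=0$. This function is continuous, because $(a+b)|\log a|\le2a|\log a|$.

\begin{lem}\label{lem3}
If $U\in\cX$ and $M(U)$ has eigenvalues $a\ge b$, then $\cE(U)\ge\Phi(a,b)$.
\end{lem}

\noindent\textbf{Proof.}
We may assume $a>0$. Multiplying $U$ by a constant unitary matrix changes neither $|U|$ nor $|\nabla U|$, so we may also assume that $M(U)=\mathrm{diag}(a,b)$. Then
\[
U=\sqrt a\,(\varphi_1,\sqrt t\,\varphi_2),\qquad t:=b/a\in[0,1],\qquad(\varphi_1,\varphi_2)\in\cP_2\cap\cX ,
\]
where $\varphi_2$ is chosen arbitrarily if $b=0$. We have
\[
|\varphi_1|^2+t|\varphi_2|^2=(1-t)|\varphi_1|^2+t\big(|\varphi_1|^2+|\varphi_2|^2\big),
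\]
and the kinetic energy decomposes in the same way. The convexity of $s\mapsto s\log s$ therefore gives
\[
\cE(\varphi_1,\sqrt t\,\varphi_2)\ge(1-t)\,\cE(\varphi_1)+t\,\cE(\varphi_1,\varphi_2)\ge(1-t)e_1^*+t\,e_2^* .
\]
The lemma now follows from \eqref{hom}. \qed

\subsection{Proof of Theorem \ref{thm1}}\label{sec31}

(1). For $1<p\le p_0$, let $U$ be a minimizer of $e_2(p)$ solving \eqref{equ}. Since $U\in\cP_2$, estimate \eqref{close} gives
\begin{equation}\label{lower}
e_2^*\le\cE(U)\le e_2(p)+C(p-1).
\end{equation}
Together with Lemma \ref{lem1}, this shows that $e_2(p)\to e_2^*>0$ as $p\searrow1$, which is \eqref{limE}.

\smallskip
(2). For large $n$, the functions $U_n$ in \eqref{Un} satisfy \eqref{bounds}. By \eqref{close} and part (1), we also have $\cE(U_n)\to e_2^*$. Since
\[
2=\|U_n\|_2^2\le\|U_n\|_1\|U_n\|_\infty\le C\|U_n\|_\infty ,
\]
we can translate so that $|U_n(0)|\ge1/C$. By \eqref{bounds} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, and weakly in $H^2$, to some $U\ne0$. The limit also satisfies \eqref{bounds}. In particular, $U$ and $R_n:=U_n-U$ belong to $\cX$.

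The function $h(z):=|z|^2\log|z|^2$ is of class $C^1$ on $\C^2$, hence Lipschitz on bounded sets. Therefore
\[
|h(U_n)-h(R_n)|\le C|U|\in L^1(\R^d),\qquad h(U_n)-h(R_n)\to h(U)\ \text{ pointwise}.
\]
We apply dominated convergence to this difference and use weak convergence for the quadratic terms. This gives
\begin{equation}\label{split}
\cE(U_n)=\cE(U)+\cE(R_n)+o(1),\qquad M(R_n)\to I-M(U).
\end{equation}
Let $a\ge b\geq0$ be the eigenvalues of $M(U)$. Then $0<a\le1$, because $U\ne0$ and $M(R_n)\ge0$. The eigenvalues of $M(R_n)$ tend to $1-b\ge1-a$. Applying Lemma \ref{lem3} to $R_n$ and then to $U$, we deduce from \eqref{split} that
\begin{equation}\label{key}
\begin{split}
e_2^*&\ge\cE(U)+\Phi(1-b,1-a)\ \ge\ \Phi(a,b)+\Phi(1-b,1-a)\\
&=e_2^*+(a-b)(2e_1^*-e_2^*)+(a+b)\log\frac1a+(2-a-b)\log\frac1{1-b},
\end{split}
\end{equation}
where the last term is read as $0$ if $b=1$. By Lemma \ref{lem1}, the three terms following $e_2^*$ are nonnegative, so they all vanish. The first gives $a=b$, since $e_2^*<2e_1^*$, and the second gives $a=1$. Thus $M(U)=I$, that is, $U\in\cP_2$. The first inequality in \eqref{key} now reads $\cE(U)\le e_2^*$, so $U$ is a minimizer of $e_2^*$.

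Finally, $\|R_n\|_2^2=\mathrm{Tr}\,M(R_n)\to0$. By \eqref{bounds},
\[
\|\nabla R_n\|_2^2\le\|R_n\|_2\|\Delta R_n\|_2\to0 .
\]
The functions $R_n$ are also uniformly Lipschitz. If $|R_n(x)|=m$, then $|R_n|\ge m/2$ on a ball of radius $m/C$ around $x$, and therefore
\[
\|R_n\|_\infty^{d+2}\le C\|R_n\|_2^2\to0 .
\]
Hence $U_n\to U$ in $H^1\cap L^\infty$, and Theorem \ref{thm1} is proved. \qed

\begin{rem}
Inserting the minimizer $U$ of $e_2^*$ into \eqref{upper} and using \eqref{lower}, we obtain a rate in \eqref{limE}:
\[
|e_2(p)-e_2^*|\le C(p-1),\qquad 1<p\le p_0 .
\]
\end{rem}

\begin{rem}
The existence theorem of \cite{GLN} was used only to supply a minimizer in \eqref{lower}, and even this use can be avoided. For $0<\eta\le1$, the functional $\cE_p(U)+\eta\int|x|^2|U|^2$ attains its infimum $m_\eta$ on $\cP_2$ by Rellich's theorem, and $m_\eta\to e_2(p)$ as $\eta\searrow0$. After multiplication by a constant unitary matrix, a minimizer solves \eqref{equ} with $-\Delta+\eta|x|^2$ in place of $-\Delta$, for some real $\lambda_i$. We still have $\lambda_i\ge-C$ and $\lambda_1+\lambda_2\le p\,m_\eta\le C$, and the nonnegative potential can be dropped in Kato's inequality. Steps 1--3 of Lemma \ref{lem2} therefore give $e_2^*\le m_\eta+C(p-1)$ uniformly in $\eta$. Letting $\eta\searrow0$ recovers $e_2^*\le e_2(p)+C(p-1)$.
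\end{rem}

\begin{thebibliography}{99}

\bibitem{BM} I. Bialynicki-Birula and J. Mycielski, {\em Nonlinear wave mechanics}, Ann. Phys. {\bf 100} (1976), 62--93.

\bibitem{BL} H. Br\'ezis and E. H. Lieb, {\em A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{CCFP} R. Carles, Q. Chauleur, G. Ferriere and D. E. Pelinovsky, {\em On the ground state of the nonlinear Schr\"odinger equation: asymptotic behavior at the endpoint powers}, arXiv:2512.10690 (2025).

\bibitem{CGLY} B. Chen, Y. Guo, Y. Luo and Z. Yan, {\em Ground states of nonlinear fermionic systems: from power-law interactions to logarithmic Sobolev inequality}, arXiv:2609.14568 (2026).

\bibitem{GLN} D. Gontier, M. Lewin and F. Q. Nazar, {\em The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states}, Arch. Ration. Mech. Anal. {\bf 240} (2021), 1203--1254. Statement numbers refer to arXiv:2002.04963.

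\bibitem{HR} B. Helffer and D. Robert, {\em Riesz means of bounded states and semi-classical limit connected with a Lieb--Thirring conjecture II}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 53} (1990), 139--147.

\bibitem{Lewin} M. Lewin, {\em Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. {\bf 260} (2011), 3535--3595.

\bibitem{Lieb} E. H. Lieb, {\em Variational principle for many-fermion systems}, Phys. Rev. Lett. {\bf 46} (1981), 457--459.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., Graduate Studies in Mathematics Vol. {\bf 14}, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness, Academic Press, New York, 1975.

\bibitem{Simon} B. Simon, {\em Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.) {\bf 7} (1982), 447--526.

\bibitem{WZ} Z. Q. Wang and C. X. Zhang, {\em Convergence from power-law to logarithm-law in nonlinear scalar field equations}, Arch. Ration. Mech. Anal. {\bf 231} (2019), 45--61.

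\bibitem{Weissler} F. B. Weissler, {\em Logarithmic Sobolev inequalities for the heat-diffusion semigroup}, Trans. Amer. Math. Soc. {\bf 237} (1978), 255--269.

\bibitem{ZZ} L. Y. Zhang and C. X. Zhang, {\em The asymptotic behaviors of normalized ground states for nonlinear Schr\"odinger equations}, NoDEA Nonlinear Differential Equations Appl. {\bf 30} (2023), Paper No. 44.

\end{thebibliography}
\end{document}
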